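\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\pp}{p(\cdot)}
\newcommand{\ppr}{p'(\cdot)}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short proof of the $A_1$ characterization]{A short proof of the $A_1$ characterization for the maximal function on weighted variable Lebesgue spaces}
\author{Claude}
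\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the following theorem of Gon\c{c}alves, Oikari and Roberts: for $1<p_-\le p_+<\infty$, the Hardy--Littlewood maximal operator $M$ is bounded on $L^{\pp}_w$ exactly when $w\in A_{\pp}$ and $w^{-1}h^{1/\pp},\,wh^{1/\ppr}\in A_1$ for some positive $h\in L^1$. For sufficiency, we bound $M$ pointwise using two nonlinear maximal operators whose estimates do not depend on the weight. This requires neither sparse domination nor duality. The original proof of necessity rests on Lerner's theorem that boundedness of $M$ passes to the associate space. We prove that theorem as well, by a pigeonhole argument in place of a corona decomposition.
\end{abstract}
\maketitle

\section{Introduction and main results}
For a measurable function $f$ on $\R^n$, the Hardy--Littlewood maximal function is
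\[
Mf(x):=\sup_{Q\ni x}\avg{|f|}{Q},\qquad \avg{f}{Q}:=\frac1{|Q|}\int_Qf,
\]
where $Q$ ranges over cubes with sides parallel to the axes. By a weight we mean a measurable function $w$ with $0<w<\infty$ almost everywhere. For a constant $1<p<\infty$, the weights for which $\|wMf\|_{L^p}\le C\|wf\|_{L^p}$ are described by Muckenhoupt's $A_p$ condition \cite{Muc72}.

We are concerned with the same inequality for a measurable exponent $\pp$ satisfying
\begin{equation}\label{eq:bounds}
1<p_-:=\essinf_{\R^n}p\le\esssup_{\R^n}p=:p_+<\infty.
\end{equation}
The space $L^{\pp}_w$ is defined by the norm
\[
\|f\|_{L^{\pp}_w}:=\inf\Bigl\{\lambda>0:\int_{\R^n}\bigl(|f(x)|w(x)/\lambda\bigr)^{p(x)}\,\mathrm dx\le1\Bigr\}.
\]
With $\ppr:=\pp/(\pp-1)$, the Muckenhoupt condition $w\in A_{\pp}$ reads
\[
[w]_{A_{\pp}}:=\sup_Q|Q|^{-1}\|\1_Q\|_{L^{\pp}_w}\|\1_Q\|_{L^{\ppr}_{w^{-1}}}<\infty.
\]

For globally log-H\"older continuous exponents, this condition is equivalent to the boundedness of $M$, by work of Cruz-Uribe, Diening and H\"ast\"o \cite{CDH11} and of Cruz-Uribe, Fiorenza and Neugebauer \cite{CFN12}. For general exponents it is too weak even when $w=1$, as Kopaliani \cite{Kop08} showed. In the unweighted case, Diening \cite{Die05} found a criterion in terms of averages over disjoint cubes. Shalukhina \cite{Sha26} has since shortened its proof, and Lerner \cite{LerAinf26,LerInt26} has given further criteria.

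The weighted problem was solved by Gon\c{c}alves, Oikari and Roberts. Their answer involves the class $A_1$ of locally integrable weights $u$ for which $\avg{u}{Q}\le C\essinf_Qu$ on every cube. The least such $C$ is denoted by $[u]_{A_1}$.

\begin{theorem}[{\cite[Theorem~1.2]{GOR26}}]\label{thm:main}
For an exponent $\pp$ satisfying \eqref{eq:bounds} and a weight $w$, the following are equivalent.
\begin{enumerate}
\item[(i)] $M$ is bounded on $L^{\pp}_w$.
\item[(ii)] $w\in A_{\pp}$, and some positive $h\in L^1$ satisfies
\begin{equation}\label{eq:compatible}
v:=w^{-1}h^{1/\pp}\in A_1\qquad\text{and}\qquad u:=wh^{1/\ppr}\in A_1.
\end{equation}
\end{enumerate}
\end{theorem}

As in \cite{GOR26}, such an $h$ is called a \emph{compatible density}. The proof of sufficiency in \cite{GOR26} dominates $M$ by sparse operators, passes to their adjoints, and telescopes the resulting modular. It then applies a Jensen-type inequality with summable error, which is derived from a calculus of admissible pairs. The proof of necessity invokes Lerner's duality theorem \cite[Corollary~1.5]{Ler26}, according to which (i) implies that $M$ is bounded on $L^{\ppr}_{w^{-1}}$. Lerner deduces this from a Fefferman--Stein inequality, which he establishes by a corona decomposition and an iterated pruning estimate.

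The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}, in which each of these two arguments is replaced by a pointwise inequality. The only results we quote are textbook properties of the norm and the three lattice theorem.

For sufficiency we show that, for normalized $f\ge0$, the maximal function over a finite dyadic family $\F$ satisfies
\begin{equation}\label{eq:intro1}
M_\F f\le C\max\{\Phi_\F\Psi_\F f,\ v\}.
\end{equation}
Here $\Phi_\F$ and $\Psi_\F$ are nonlinear maximal operators which obey a form of Doob's inequality with a constant independent of the weight. The model for \eqref{eq:intro1} is Lerner's proof \cite{Ler08} of Muckenhoupt's theorem, where $M$ is dominated by a composition of two weighted maximal operators. We define our operators through an implicit parameter on each cube. For $w=1$ this parameter has been used to prove Jensen-type inequalities, see \cite[Lemma~3.1]{Ler10} and \cite[Section~4]{Sha26}. From \cite[Lemmas~3.6 and~3.7]{GOR26} we keep the idea of taking geometric means between the two hypotheses in (ii).

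For the duality theorem we show that a sparse operator $\A$ satisfies, for every $N\geq1$,
\begin{equation}\label{eq:intro2}
\A f\le 2M(\1_{D_j}\A f)+NMf,\qquad j=0,\dots,N-1,
\end{equation}
with pairwise disjoint sets $D_j$. If $N$ is large, one of these sets carries so little of $\A f$ that the first term can be absorbed. The principle that $M$ recovers a cube from half of it, while the modular is additive over disjoint sets, also underlies \cite[Lemma~5.5]{Die05} and \cite[Lemma~3.1]{Ler26}. The sets $D_j$ come from residue classes of stopping generations, which appear in \cite{Ler26} for the different purpose of making coefficients lacunary. Once duality is known, we construct $h$ by the iteration of \cite[Section~3.2]{GOR26}, a version of the Rubio de Francia algorithm as used in \cite{CJR83}.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and lists the standard facts we need. Section~\ref{sec:suff} proves \eqref{eq:intro1} and the implication (ii)$\Rightarrow$(i). Section~\ref{sec:nec}, which can be read independently, proves \eqref{eq:intro2}, the duality theorem and the implication (i)$\Rightarrow$(ii).

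\section{Preliminaries}\label{sec:prelim}

\subsection*{Basic definitions and notation}
From now on $\pp$ satisfies \eqref{eq:bounds} and $w$ is a weight. Inside formulas we write $p$ and $p'$ for the functions $\pp$ and $\ppr$. We set
\[
X:=L^{\pp}_w,\qquad X':=L^{\ppr}_{w^{-1}},\qquad
\rho(f):=\int_{\R^n}(|f|w)^{p},\qquad \rho'(g):=\int_{\R^n}(|g|/w)^{p'},
\]
and we fix the constants
\[
r:=\max\{p_+,(p')_+\},\qquad K:=(2r)^r.
\]
Replacing $(\pp,w)$ by $(\ppr,w^{-1})$ exchanges $(X,\rho)$ with $(X',\rho')$ and leaves $r$ unchanged. We refer to this as \emph{symmetry}.

\subsection*{Basic properties of variable exponent Lebesgue spaces}
Since $1\le p\le r$, we have
\begin{equation}\label{eq:scaling}
\lambda\rho(f)\le\rho(\lambda f)\le\lambda^r\rho(f),\qquad\lambda\ge1.
\end{equation}
The following facts are the unweighted ones, applied to $fw$ and $g/w$.

\begin{proposition}[{\cite[Lemma~2.1.14, Theorem~2.3.17, Corollary~3.2.14]{DHHR11}}]\label{prop:basic}
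Let $f,g,f_k$ be measurable.
\begin{enumerate}
\item[(a)] $\|f\|_X\le1$ if and only if $\rho(f)\le1$, and $\|f\|_X=1$ if and only if $\rho(f)=1$.
\item[(b)] If $0\le f_k\uparrow f$ almost everywhere, then $\|f_k\|_X\uparrow\|f\|_X$.
\item[(c)] $\frac12\|g\|_{X'}\le\sup_{\|f\|_X\le1}\int_{\R^n}|fg|\le2\|g\|_{X'}$.
\end{enumerate}
The symmetric statements hold as well.
\end{proposition}

\begin{remark}\label{rem:loc}
If $w\in A_{\pp}$, then $\|\1_Q\|_X$ and $\|\1_Q\|_{X'}$ are positive and have a finite product, so both are finite. Hence $w^p$ and $w^{-p'}$ are locally integrable by (a) and \eqref{eq:scaling}, and so is every function in $X$ or $X'$ by (c).
\end{remark}

\subsection*{Preliminaries on the maximal function}
We take cubes to be half-open, and call a family $\F$ of cubes \emph{dyadic} if any two of its members are nested or disjoint. We write
\[
M_\F f:=\sup_{Q\in\F}\avg{|f|}{Q}\1_Q.
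\]
The three lattice theorem \cite[Section~3]{LN19} provides countable dyadic families $\D_1,\dots,\D_{3^n}$ such that every cube $Q$ lies in some $R\in\bigcup_j\D_j$ with $|R|\le C_n|Q|$. Thus $Mf\le C_n\sum_jM_{\D_j}f$. Exhausting each $\D_j$ by finite families and using Proposition~\ref{prop:basic}(b), we get the usual reduction.

\begin{proposition}\label{prop:dyadic}
If the operators $M_\F$ are bounded on $X$ uniformly over all finite dyadic families $\F$, then $M$ is bounded on $X$. The same is true for $X'$.
\end{proposition}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Sufficiency}\label{sec:suff}
Assume (ii), let $u,v$ be as in \eqref{eq:compatible}, and put
\[
L:=\max\bigl\{[w]_{A_{\pp}},[u]_{A_1},[v]_{A_1}\bigr\}\ge1.
\]
For a cube $Q$ and numbers $a,b\ge0$, define
\[
\phi_Q(a):=\avg{a^{p-1}w^{p}}{Q},\qquad
\psi_Q(b):=\avg{b^{p'-1}w^{-p'}}{Q}.
\]
By \eqref{eq:bounds} and Remark~\ref{rem:loc}, these are continuous, strictly increasing bijections of $[0,\infty)$. For a finite dyadic family $\F$ and locally integrable $f,g\ge0$, we may therefore define
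\[
\Psi_\F f:=\max_{Q\in\F}\psi_Q^{-1}\bigl(\avg{f}{Q}\bigr)\1_Q,\qquad
\Phi_\F g:=\max_{Q\in\F}\phi_Q^{-1}\bigl(\avg{g}{Q}\bigr)\1_Q.
\]
For a constant exponent, these are powers of the dyadic maximal functions of $fw^{p'}$ and $gw^{-p}$ with respect to the measures $w^{-p'}\,\mathrm dx$ and $w^p\,\mathrm dx$.

\begin{theorem}\label{thm:pointwise}
Let $\F$ be a finite dyadic family and let $f\ge0$ satisfy $\|f\|_X\le K^{-2}$. Then $F:=\Phi_\F\Psi_\F f$ satisfies $\|F\|_X\le1$, and
\[
M_\F f\le L^r\max\{F,v\}\qquad\text{almost everywhere.}
\]
\end{theorem}

This gives (i). Indeed, $v\in X$ because $\rho(v)=\|h\|_{L^1}<\infty$. By the homogeneity of $M_\F$,
\[
\|M_\F f\|_X\le K^2L^r(1+\|v\|_X)\|f\|_X,\qquad f\in X,
\]
and Proposition~\ref{prop:dyadic} applies.

Theorem~\ref{thm:pointwise} follows from two lemmas. The first uses nothing about $w$ beyond the local integrability of $w^p$ and $w^{-p'}$.

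\begin{lemma}\label{lem:doob}
For every finite dyadic family $\F$ and all nonnegative $f\in X$ and $g\in X'$,
\[
\rho'(\Psi_\F f)\le K\rho(f)\qquad\text{and}\qquad\rho(\Phi_\F g)\le K\rho'(g).
\]
\end{lemma}

For a constant exponent, the $A_p$ condition says that $\psi_Q(\phi_Q(a))\le Ca$ for all $Q$ and $a$. The second lemma is the substitute provided by (ii).

\begin{lemma}\label{lem:compose}
For every cube $Q$ and every $0\le a\le\|\1_Q\|_X^{-1}$,
\[
\psi_Q(\phi_Q(a))\le L^r\max\bigl\{a,\ \essinf_Qv\bigr\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Let $g:=\Psi_\F f$. By Lemma~\ref{lem:doob} and \eqref{eq:scaling},
\[
\rho(F)\le K\rho'(g)\le K^2\rho(f)\le\rho(K^2f)\le1,
\]
so $\|F\|_X\le1$. Fix $Q\in\F$ and let $a:=\phi_Q^{-1}(\avg{g}{Q})$. Then $a\1_Q\le F$, and in particular $a\|\1_Q\|_X\le1$. Since $g\ge\psi_Q^{-1}(\avg{f}{Q})$ on $Q$, Lemma~\ref{lem:compose} gives
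\[
\avg{f}{Q}\le\psi_Q\bigl(\avg{g}{Q}\bigr)=\psi_Q(\phi_Q(a))\le L^r\max\{F(x),v(x)\}
\]
for almost every $x\in Q$.
\end{proof}

We now prove the lemmas, beginning with an adaptation of the classical proof of Doob's inequality.

\begin{proof}[Proof of Lemma~\ref{lem:doob}]
By symmetry it suffices to treat $G:=\Psi_\F f$. For $b>0$, the set $\{G>b\}$ is the disjoint union of the cubes that are maximal among those $Q\in\F$ with $\psi_Q(b)<\avg{f}{Q}$. Summing over these cubes gives
\[
\int_{\{G>b\}}b^{p'-1}w^{-p'}\le\int_{\{G>b\}}f.
\]
We integrate over $b\in(0,\infty)$ and use Tonelli's theorem to get
\[
\int_{\R^n}\frac1{p'}\Bigl(\frac Gw\Bigr)^{p'}\le\int_{\R^n}fG.
\]
Since $p'\le r$, Young's inequality $st\le s^p+t^{p'}$ yields
\[
\rho'(G)\le\frac12\int_{\R^n}(2rfw)\frac Gw\le\frac12\rho(2rf)+\frac12\rho'(G).
\]
The function $G$ is bounded and has bounded support, so $\rho'(G)<\infty$. Hence $\rho'(G)\le\rho(2rf)\le K\rho(f)$.
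\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compose}]
Consider the positive numbers
\[
a_0:=\essinf_Qv,\qquad b_0:=\essinf_Qu,\qquad a_1:=\|\1_Q\|_X^{-1},\qquad b_1:=\|\1_Q\|_{X'}^{-1}.
\]
Since $v^{p-1}w^p=u$ and $\rho(a_1\1_Q)=1$, we have
\[
\phi_Q(a_0)\le\avg{u}{Q}\le Lb_0\qquad\text{and}\qquad
\phi_Q(a_1)=\frac{1}{a_1|Q|}\le Lb_1.
\]
By symmetry, $\psi_Q(b_i)\le La_i$ for $i=0,1$.

As $a\le a_1$, the number $\max\{a,a_0\}$ equals $a_\theta:=a_0^{1-\theta}a_1^\theta$ for some $\theta\in[0,1]$. Put $b_\theta:=b_0^{1-\theta}b_1^\theta$. H\"older's inequality gives
\[
\phi_Q(a_\theta)\le\phi_Q(a_0)^{1-\theta}\phi_Q(a_1)^\theta\le Lb_\theta,
\]
and likewise $\psi_Q(b_\theta)\le La_\theta$. Therefore
\[
\psi_Q(\phi_Q(a))\le\psi_Q(Lb_\theta)\le L^{r-1}\psi_Q(b_\theta)\le L^ra_\theta.\qedhere
\]
\end{proof}

\subsection{Necessity}\label{sec:nec}
Assume (i), and fix $B\ge1$ such that $\|Mf\|_X\le B\|f\|_X$ for all $f\in X$. Since $\avg{|f|}{Q}\1_Q\le Mf$, we have
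\[
\|\1_Q\|_X\int_Q|f|\le B|Q|\qquad\text{whenever }\|f\|_X\le1.
\]
Proposition~\ref{prop:basic}(c) then gives the well-known bound $[w]_{A_{\pp}}\le2B$, so Remark~\ref{rem:loc} applies. It remains to find a compatible density. The main step is the following result, first obtained in \cite[Corollary~1.5]{Ler26}.

\begin{theorem}\label{thm:dual}
If $M$ is bounded on $X$, then $M$ is bounded on $X'$.
\end{theorem}

\begin{proof}
Fix a nonnegative $g\in X'$, a finite dyadic family $\F$, and an integer $N\ge(4B)^r$.

\emph{Step 1: the usual stopping cubes.}
Let $\Sp_0$ consist of the maximal cubes of $\F$. The children of $Q\in\Sp_k$ are the cubes that are maximal among those $P\in\F$ with $P\subsetneq Q$ and $\avg{g}{P}>2\avg{g}{Q}$. Let $\Sp_{k+1}$ consist of all children of cubes in $\Sp_k$. Each $\Sp_k$ is a disjoint family, and it is empty for large $k$. The sets
\[
E_k:=\bigcup_{Q\in\Sp_k}Q\ \setminus\bigcup_{P\in\Sp_{k+1}}P,\qquad k\ge0,
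\]
are pairwise disjoint. By the stopping condition, the children of $Q$ cover at most half of $Q$, so
\begin{equation}\label{eq:half}
|Q\cap E_k|\ge|Q|/2,\qquad Q\in\Sp_k.
\end{equation}
Define
\[
T_kf:=\sum_{Q\in\Sp_k}\avg{f}{Q}\1_Q,\qquad \A f:=\sum_{k\ge0}T_kf.
\]
If $R\in\F$ and $Q$ is the smallest cube of $\bigcup_k\Sp_k$ containing $R$, then $\avg{g}{R}\le2\avg{g}{Q}$. Hence $M_\F g\le2\A g$.

\emph{Step 2: the pointwise inequality.}
Let $f\in X$ be nonnegative and put $F:=\A f$. For $j=0,\dots,N-1$, let $D_j$ be the union of the sets $E_k$ with $k\equiv j\pmod N$. We claim that, for every $j$,
\begin{equation}\label{eq:absorb}
F\le2M(F\1_{D_j})+NMf.
\end{equation}
As $F$ vanishes outside $\bigcup_mE_m$, we need only consider a point $x\in E_m$. Then $F(x)=\sum_{i=0}^mT_if(x)$, and each term is at most $Mf(x)$. This proves the claim if $m<N$. Otherwise, choose $k\equiv j\pmod N$ with $m-N<k\le m$, and let $Q\in\Sp_k$ contain $x$. The terms with $k<i\le m$ contribute at most $NMf(x)$. The function $\sum_{i\le k}T_if$ is constant on $Q$ and does not exceed $F$. So \eqref{eq:half} and the inclusion $E_k\subseteq D_j$ give
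\[
\sum_{i\le k}T_if(x)\le2\avg{F\1_{E_k}}{Q}\le2M(F\1_{D_j})(x),
\]
and \eqref{eq:absorb} follows.

\emph{Step 3: absorption.}
We show that
\begin{equation}\label{eq:sparse}
\|\A f\|_X\le2NB\|f\|_X.
\end{equation}
The function $F=\A f$ is a finite combination of indicators of cubes, so it lies in $X$. We may assume that $F\ne0$ and, after scaling $f$, that $\|F\|_X=1$. The sets $D_j$ are disjoint, so $\rho(F\1_{D_j})\le1/N$ for some $j$. For this $j$, \eqref{eq:scaling} and the choice of $N$ give $\rho(4BF\1_{D_j})\le1$, that is, $\|F\1_{D_j}\|_X\le1/(4B)$. Taking norms in \eqref{eq:absorb}, we find $1\le\frac12+NB\|f\|_X$, which is \eqref{eq:sparse}.

Finally, for $f\ge0$ with $\|f\|_X\le1$, Step~1, Proposition~\ref{prop:basic}(c) and \eqref{eq:sparse} give
\[
\int_{\R^n}fM_\F g\le2\int_{\R^n}f\A g=2\int_{\R^n}g\A f\le8NB\|g\|_{X'}.
\]
Thus $\|M_\F g\|_{X'}\le16NB\|g\|_{X'}$, and Proposition~\ref{prop:dyadic} finishes the proof.
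\end{proof}

\begin{remark}
The modular served only to find $j$ with $\|F\1_{D_j}\|_X\le\|F\|_X/(4B)$. In a Banach function space that is $s$-concave with constant $C$, for some $1<s<\infty$, we have $\sum_j\|F\1_{D_j}\|^s\le C^s\|F\|^s$. Such a $j$ then exists once $N\ge(4BC)^s$. The same proof therefore gives the general form of Lerner's theorem \cite[Corollary~1.4]{Ler26}.
\end{remark}

We conclude with the iteration of \cite[Section~3.2]{GOR26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}; necessity]
We have seen that $w\in A_{\pp}$. By Theorem~\ref{thm:dual}, we may enlarge $B$ so that it bounds the norm of $M$ on both $X$ and $X'$. For measurable $H\ge0$, set
\[
\mathcal RH:=\biggl(\frac{wM(w^{-1}H^{1/p})}{B}\biggr)^{p}+\biggl(\frac{w^{-1}M(wH^{1/p'})}{B}\biggr)^{p'}.
\]
The map $\mathcal R$ preserves order. Since $\rho(w^{-1}H^{1/p})=\rho'(wH^{1/p'})=\int H$, Proposition~\ref{prop:basic}(a) shows that $\int H\le1$ implies $\int\mathcal RH\le2$.

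Fix a positive function $\eta$ with $\int\eta=1$, and let
\[
H_0:=0,\qquad H_{k+1}:=\tfrac13(\eta+\mathcal RH_k).
\]
By induction, $H_k\le H_{k+1}$ and $\int H_k\le1$ for all $k$. Hence $h:=\lim_kH_k$ satisfies $h\ge\eta/3>0$ and $\int h\le1$. Let $v:=w^{-1}h^{1/p}$ and $u:=wh^{1/p'}$. From $\mathcal RH_k\le3h$ we obtain
\[
M(w^{-1}H_k^{1/p})\le3Bv\qquad\text{and}\qquad M(wH_k^{1/p'})\le3Bu
\]
almost everywhere. By monotone convergence, every cube $Q$ satisfies
\[
\avg{v}{Q}\le3B\essinf_Qv<\infty\qquad\text{and}\qquad\avg{u}{Q}\le3B\essinf_Qu<\infty.
\]
So $u,v\in A_1$, and $h$ is a compatible density.
\end{proof}

\end{document}
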